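\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbf{P}}

\begin{document}

\title[Almost diagonal cubics by chords and tangents]
{Universal $CH_0$-triviality of almost diagonal cubics by chords and tangents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Colliot-Th\'el\`ene proved that smooth almost diagonal complex cubic
hypersurfaces of dimension at least $2$ are universally $CH_0$-trivial.
We give a short proof of this theorem by intersecting the cubic with
lines. The proof only needs the equation to split off one ternary form.
The rest of the equation is arbitrary.
\end{abstract}

\maketitle

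\section*{Introduction}

Let $X$ be a complex projective variety. Given a field $F\supset\C$, we
write $CH_0(X_F)$ for the group of rational equivalence classes of
zero-cycles on $X_F$. Following \cite{ACTP}, we call $X$ \emph{universally
$CH_0$-trivial} when the degree identifies each of these groups with $\Z$.
A smooth $X$ cannot be stably rational without this property.

Voisin \cite{V} found smooth cubic threefolds which have the property,
among them the Fermat cubic. Engel, de Gaay Fortman and Schreieder
\cite{EGFS} showed that the very general cubic threefold does not have it.
Tschinkel and Zhang \cite{TZ} have since constructed stably rational smooth
cubics in each dimension at least $3$.

Call a cubic hypersurface \emph{almost diagonal} if its equation is a sum
of forms in pairwise disjoint sets of at most three variables. The subject
of this note is the following theorem of Colliot-Th\'el\`ene \cite{CT}:
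\emph{smooth almost diagonal complex cubic hypersurfaces of dimension at
least $2$ are universally $CH_0$-trivial.}

The proof in \cite{CT} is an induction. At each step a rational map of
degree $3$, used by Shioda and Katsura \cite{SK}, dominates the cubic by
the product of a smaller cubic with a curve or a surface. One resolves this
map, applies birational invariance of $CH_0$ and a result on products, and
removes the contribution of the curve by means of its Jacobian, the
Albanese variety and a decomposition of the diagonal. There are now other
proofs of some cases. Yang, Yu and Zhu \cite{YYZ} construct unirational
parametrizations of degree $3$ for a family of cubic threefolds, and deduce
by the Shioda--Katsura step that almost diagonal cubics of odd dimension
have parametrizations of coprime degrees. Fiammengo and L\"uders
\cite[Thm.~1.7]{FL} treat Fermat hypersurfaces of prime degree $d$ and
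dimension at least $2d-4$.

\medskip

We prove the whole theorem by a direct computation on the given cubic. It
needs no induction, no auxiliary variety and no birational geometry. We put
one ternary summand in Hesse form and let $\sigma$ multiply its three
variables by a primitive cube root of unity. The key observation is that
$\sigma$ is a product of reflections of order $2$, and that these do not
change the class of a rational point $p$. Since $p$, $\sigma p$ and
$\sigma^2p$ are collinear, the difference between $p$ and a base point is
killed by $3$. A tangent line shows that it is killed by $2$. The other
summands play no role, so we obtain the result for all smooth cubics
$f(x_0,x_1,x_2)+g(x_3,\dots,x_n)=0$.

\medskip

The idea of playing $2$ against $3$ is the same as in \cite{CT}. The
calculus of collinear points on a cubic hypersurface is classical \cite{M},
and so are the reflections, which are the involutions attached to Eckardt
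points. The use of automorphisms to kill zero-cycles goes back to Inose and
Mizukami \cite{IM}, and is applied to universal $CH_0$-triviality in
\cite{FL}.

\section{Reminders}

The three lemmas of this section are standard.

\begin{lem}\label{points}
Let $X$ be a projective $\C$-scheme and $o\in X(\C)$. Suppose that
$[p]=[o]$ in $CH_0(X_F)$ for every field $F\supset\C$ and every
$p\in X(F)$. Then $X$ is universally $CH_0$-trivial.
\end{lem}

\begin{proof}
A closed point $P$ of $X_F$ with residue field $E$ is the image of a
rational point $p$ of $X_E$. Pushing the equality $[p]=[o]$ forward along
the finite map $X_E\to X_F$ gives $[P]=[E:F]\,[o]$. So $CH_0(X_F)$ is
generated by $[o]$, which has degree $1$.
\end{proof}

\begin{lem}\label{lines}
Let $X\subset\PP^n_F$ be a cubic hypersurface over a field $F$. Suppose
that $X$ contains an $F$-line $L$, and fix $o\in L(F)$. For $p\in X(F)$ put
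\[
a(p)=[p]-[o]\in CH_0(X).
\]

{\rm (i)} The function $a$ is constant on each $F$-line contained in $X$.

{\rm (ii)} If $p,q,r\in X(F)$ are distinct and collinear, then
$a(p)+a(q)+a(r)=0$.

{\rm (iii)} For every $p\in X(F)$ we have $2a(p)=0$.
\end{lem}

\begin{proof}
Part (i) holds because $CH_0(\PP^1_F)=\Z$.

Let $G$ be the cubic form defining $X$. Intersection with the divisor $X$
is a homomorphism $CH_1(\PP^n_F)\to CH_0(X)$ \cite[\S2.3 and
Prop.~2.6(a)]{F}. It sends an $F$-line $\ell$ to the divisor of $G|_\ell$
if $\ell\not\subset X$, and to the class of any divisor of degree $3$ on
$\ell$ if $\ell\subset X$. Now $\ell$ and $L$ have the same class in
$CH_1(\PP^n_F)$. Hence, if $G|_\ell$ vanishes on an effective divisor
$Z\subset\ell$ of degree $3$, then in both cases
\[
[Z]=X\cdot\ell=X\cdot L=3[o].
\]
Taking $Z=p+q+r$ gives (ii).

For (iii) we may assume $p\notin L$, by (i). The linear form $dG_p$
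vanishes at some point $q\in L(F)$. On the line through $p$ and $q$, the
form $G$ then vanishes on $Z=2p+q$. Thus $2a(p)=-a(q)=0$.
\end{proof}

The tangent line used for (iii) comes from the classical unirational
parametrization of degree $2$; compare \cite[\S2]{ACTP}.

\begin{lem}[Hesse normal form]\label{hesse}
A nonsingular ternary cubic form over $\C$ becomes
$x_0^3+x_1^3+x_2^3+\lambda x_0x_1x_2$, for some $\lambda\in\C$, after a
linear change of variables.
\end{lem}

An elementary proof is given in \cite[\S2]{AD}.

\section{Almost diagonal cubic hypersurfaces}

\begin{prop}\label{main}
Let $n\geq4$, let $\lambda\in\C$, and let $g$ be any complex cubic form in
$x_3,\dots,x_n$. The hypersurface $X\subset\PP^n_\C$ given by
\[
x_0^3+x_1^3+x_2^3+\lambda x_0x_1x_2+g(x_3,\dots,x_n)=0
\]
is universally $CH_0$-trivial.
\end{prop}

\begin{proof}
Write $u=(x_0,x_1,x_2)$ and $v=(x_3,\dots,x_n)$, and put
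\[
C=X\cap\{v=0\},\qquad D=X\cap\{u=0\}.
\]
As the variables are separated, every line joining a point of $C$ to a
point of $D$ lies in $X$. Choose complex points $o\in C$ and $o'\in D$; the
latter exists because $g$ has at least two variables. Let $F\supset\C$ be a
field. We apply Lemma~\ref{lines} to $X_F$, with $L$ the line through $o$
and $o'$. By Lemma~\ref{points}, it is enough to show that $a(p)=0$ for all
$p\in X(F)$.

\smallskip
\emph{Step 1: the function $a$ vanishes on $C(F)$ and $D(F)$.}
A point of $D(F)$ is joined to $o$ by a line in $X_F$, so $a$ vanishes on
$D(F)$. A point of $C(F)$ is joined to $o'$ in the same way, so $a$
vanishes on $C(F)$.

\smallskip
\emph{Step 2: the function $a$ is invariant under
$\sigma\colon(u,v)\mapsto(\omega u,v)$, where $\omega$ is a primitive cube
root of unity.}
For $0\leq i<j\leq2$ and $\zeta^3=1$, consider the reflection
\[
\tau\colon (x_i,x_j)\longmapsto(\zeta x_j,\ \zeta^{-1}x_i),
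\]
which leaves the other coordinates unchanged. It preserves the equation of
$X$. Let $e$ be the vector with $x_i=1$, $x_j=-\zeta^{-1}$ and all other
coordinates zero. It defines a point of $C$, and
\[
\tau(x)=x+(\zeta x_j-x_i)\,e,\qquad \tau(e)=-e.
\]
So if $p\in X(F)$ is not fixed by $\tau$, the points $p$, $\tau p$, $e$ are
distinct and collinear. Since $a(e)=0$ by Step~1, parts (ii) and (iii) of
Lemma~\ref{lines} give
\[
a(\tau p)=-a(p)=a(p).
\]
Thus $a$ is invariant under all these reflections. Composing the
reflections with parameters $1$ and $\omega$, we see that $a$ is invariant
under $(x_i,x_j)\mapsto(\omega x_i,\omega^{-1}x_j)$. Finally, $\sigma$ is a
product of two such maps:
\[
\operatorname{diag}(\omega,\omega,\omega)
=\operatorname{diag}(\omega,1,\omega^{-1})\cdot
 \operatorname{diag}(1,\omega,\omega^{-1}).
\]

\smallskip
\emph{Step 3: conclusion.}
Let $p=(u,v)\in X(F)$. By Step~1 we may assume $u\neq0$ and $v\neq0$. Then
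$p$, $\sigma p$, $\sigma^2p$ are three distinct points of $X$ on the line
through $(u,0)$ and $(0,v)$. By Step~2 and Lemma~\ref{lines}(ii),
\[
3a(p)=a(p)+a(\sigma p)+a(\sigma^2p)=0.
\]
Since also $2a(p)=0$, we get $a(p)=0$.
\end{proof}

\begin{theo}\label{theorem}
Let $X\subset\PP^n_\C$, $n\geq3$, be a smooth cubic hypersurface. Then $X$
is universally $CH_0$-trivial in each of the following cases.

{\rm (i)} The equation of $X$ is $f(x_0,x_1,x_2)+g(x_3,\dots,x_n)=0$.

{\rm (ii) (Colliot-Th\'el\`ene)} The equation of $X$ is a sum of forms in
pairwise disjoint sets of at most three variables.
\end{theo}

\begin{proof}
In both cases every summand is nonsingular, since a singular point of a
summand, completed by zeros, would be a singular point of $X$.

(i) For $n\geq4$, apply Lemma~\ref{hesse} and Proposition~\ref{main}.

The case $n=3$ is classical, and also follows from Lemma~\ref{lines}.
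Indeed, a smooth complex cubic surface contains two disjoint lines $L$,
$L'$ and a third line meeting both \cite[V.4]{H}. So, for $o\in L(\C)$ and
any $F\supset\C$, the function $a$ vanishes on $L(F)$ and $L'(F)$. Any
other $p\in X(F)$ lies on an $F$-line of $\PP^3_F$ which meets $L$ and
$L'$. Hence $a(p)=0$, and Lemma~\ref{points} applies.

(ii) If some summand has three variables, we are in case (i). Otherwise
each summand has one or two variables. A nonsingular binary cubic has three
distinct roots in $\PP^1$, so it equals $x^3+y^3$ in suitable coordinates.
The whole equation is then diagonal, and we are again in case (i).
\end{proof}

\begin{rema}
Proposition~\ref{main} does not assume that $X$ is smooth. Its proof works
without change over any field $k$ containing a primitive cube root of
unity, provided that $g$ has a nontrivial zero over $k$. One may take
$o=(1,-1,0,\dots,0)$.
\end{rema}

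\begin{rema}
Step~2 needs three variables. For an equation
$x_0^3+x_1^3+g(x_2,\dots,x_n)=0$, the three reflections in $x_0,x_1$
generate a group of order $6$ which does not contain
$\operatorname{diag}(\omega,\omega)$. We do not know whether all smooth
cubics of this shape, with $n\geq3$, are universally $CH_0$-trivial.
\end{rema}

\end{document}
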